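# Transversal Hamilton cycles with prescribed colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_1,\dots,D_n$ be digraphs on a common vertex set $V$ of size $n$. We prove that there is an absolute constant $C$ with the following property: if every $D_i$ has minimum semi-degree at least $\frac n2+C$, then $V$ has a cyclic ordering whose $i$-th arc lies in $D_i$ for every $i$. In particular, a graph collection with minimum degree at least $\frac n2+C$ contains a Hamilton cycle in every color pattern. This determines the threshold for this property up to an additive constant, and replaces the $o(n)$ error term of [Bowtell, Morris, Pehova and Staden, Bull. Lond. Math. Soc., 2025] by $O(1)$. The proof combines doubly stochastic random walks, necklace splitting and Hall's theorem.

## 1. Introduction

Let $\mathcal G=\{G_1,\dots,G_m\}$ be a collection of graphs, repetitions allowed, on a common vertex set of size $n$. The edges of $G_i$ are said to have *color* $i$, and $\delta(\mathcal G)$ is the least of the minimum degrees $\delta(G_i)$. When $m=n$, a Hamilton cycle is *transversal* if it can be colored so that each color appears once. For a digraph $D$, the *minimum semi-degree* $\delta^0(D)$ is the least of all its in-degrees and out-degrees. Digraphs have no loops, but may contain two opposite arcs.

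Dirac [13] proved that minimum degree $\frac n2$ forces a Hamilton cycle, and Ghouila-Houri [15] proved the same for minimum semi-degree. Aharoni [1] conjectured that $\delta(\mathcal G)\ge\frac n2$ forces a transversal Hamilton cycle. This was proved asymptotically by Cheng, Wang and Zhao [7] and exactly by Joos and Kim [20]. Cheng and Staden [5] obtained a stability version. For large $n$, Cheng, Sun, Wang and Wei [6] described all collections with $\delta(\mathcal G)\ge\frac n2-1$ that have no transversal Hamilton cycle, and Cheng, Li, Sun and Wang [4] proved the transversal Ghouila-Houri theorem.

In these results the colors may appear along the cycle in any order, and the proofs rely on this freedom. It is natural to ask what happens when the order is prescribed. A *color pattern* is a map $\chi:[n]\to[m]$. We say that $\mathcal G$ *contains* $\chi$ if some Hamilton cycle has its $i$-th edge in $G_{\chi(i)}$ for every $i$. Answering a question of Müyesser, Bowtell, Morris, Pehova and Staden proved the following.

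**Theorem 1.1** ([2]). *For every $\alpha>0$ and all sufficiently large $n$, every graph collection with $\delta(\mathcal G)\ge(\frac12+\alpha)n$ contains every color pattern.*

Dirac's bound itself is not enough. An example of Gupta, Hamann, Parczyk and Sgueglia, presented in [2], has $n$ even and $\delta(\mathcal G)=\frac n2$ and misses a pattern. The exact threshold was left open in [2], and the survey [23] records the following conjecture.

**Conjecture 1.2** ([2, 23]). *If $\delta(\mathcal G)\ge\frac n2+1$, then $\mathcal G$ contains every color pattern.*

The survey also asks whether the term $\alpha n$ can be replaced by a small constant, or whether counterexamples rule this out. Theorem 1.1 has been extended to powers of Hamilton cycles [18] and to random graphs [8], but we know of no published improvement of its error term. Our main result shows that a constant suffices, even for digraphs.

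**Theorem 1.3.** *There is an absolute constant $C$ such that the following holds for every $n$. Let $D_1,\dots,D_n$ be digraphs on a common vertex set $V$ of size $n$ with $\delta^0(D_i)\ge\frac n2+C$ for all $i$. Then $V$ has an ordering $x_1,\dots,x_n$ such that $x_ix_{i+1}$ is an arc of $D_i$ for every $i\in[n]$, where $x_{n+1}=x_1$.*

We may repeat digraphs, reverse them, or replace each edge of a graph by two opposite arcs. This gives the next statement.

**Corollary 1.4.** *Let $C$ be as in Theorem 1.3.*

1. *Every graph collection with $\delta(\mathcal G)\ge\frac n2+C$ contains every color pattern.*
2. *Every digraph collection with minimum semi-degree at least $\frac n2+C$ contains every orientation of a Hamilton cycle in every color pattern.*

Thus the threshold in both cases is $\frac n2+O(1)$. For a single digraph of large order, sharper results are known. Semi-degree $\frac n2$ forces every orientation other than the antidirected one [11], whose threshold is $\frac n2+1$ [12].

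**Remark 1.5.** We prove Conjecture 1.2 only up to the value of the constant. Our $C$ is very large, and whether $C=1$ works remains open.

## 2. Notation and Organization

### 2.1. Notation

Write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. For a function $p$ on $V$ and $X\subseteq V$, put $p(X)=\sum_{v\in X}p(v)$. Constants implicit in $O(\cdot)$ are absolute. We write $\alpha\ll\beta$ if $\alpha$ is chosen sufficiently small in terms of $\beta$. Throughout, $\kappa=21$.

The indices of the cycle are called *positions* and are read modulo $n$. For $a,b\in V$, let
$$Z_t(a,b)=\{v\in V: av\in A(D_{t-1}),\ vb\in A(D_t)\}.$$
These are the vertices that can stand at position $t$ between $a$ and $b$.

Let $|U|=N$. A *chain* on $U$ is a Markov chain $y_1,\dots,y_N$ in which $y_1$ is uniform and all transition matrices are doubly stochastic with entries at most $\kappa/N$. Every $y_t$ is then uniform. To *restart* a chain before position $t$ is to replace the transition from $t-1$ to $t$ by the uniform matrix.

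### 2.2. Organization

Section 3 collects the tools. Section 4 proves Theorem 1.3 assuming Theorem 4.1, which is proved in Section 5. Section 6 contains some open problems.

### 2.3. Sketch of the proof of Theorem 1.3

The degree condition gives $|Z_t(a,b)|\ge2C$. So we can repair a bounded number of faults, but no more. This has two consequences. We must control the number of vertices of each kind with bounded error. We also cannot afford logarithmic losses, so we cannot ask for concentration at every vertex. Instead, we give a position with $k$ available vertices the weight $1/k$, and tolerate any set of bad positions of small total weight.

**Step 1. Set aside a path of bounded length.** We split $V$ into at most 32 classes of interchangeable vertices. We then build a path that can trade vertices between classes.

**Step 2. Assign a class to every other position.** We sample boundedly many random walks that follow the pattern, and splice them so that each class is used the right number of times, up to a constant.

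**Step 3. Fill the even positions.** We use a random matching that keeps the assigned classes.

**Step 4. Repair the faults.** We also make the class counts exact.

**Step 5. Fill the odd positions.** We apply Hall's theorem in each class.

Several ingredients come from earlier work. Random walks guided by fractional perfect matchings were used by Cuckler and Kahn [10]. The classes and trades are in the spirit of lattice-based absorption [16], and we find the classes by dependent random choice [14]. Connections through common neighbors are used as in [2]. Necklace splitting was applied to color-balanced subgraphs by Hogan, Scott and Tsarev [19].

## 3. Preliminaries

The first lemma supplies the transition matrices.

**Lemma 3.1.** *Let $s\ge0$, and let $B$ be a bipartite graph with both parts of size $N$. Suppose that all degrees are at least $\frac N2+\frac s2$, and that every edge has an end of degree at most $\frac N2+2s$. Then there is a doubly stochastic matrix whose entries vanish on non-edges and lie in $[\frac1{\kappa N},\frac\kappa N]$ on edges.*

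*Proof.* Give every edge weight $\frac1{10N}$. We want to complete this to a doubly stochastic matrix by adding at most $\frac{20}N$ to each edge. For a set $X$ of rows and a set $Y$ of columns, put $E=e(X,Y)$, $x=|X|-\frac N2$ and $y=|Y|-\frac N2$. By the max-flow min-cut theorem, it suffices to prove
$$N(x+y)+\tfrac1{10}e(X^c,Y^c)\le20E.\tag{3.1}$$
By symmetry, assume $x\le y$.

Suppose $|X|<N/4$. The left side of (3.1) is at most $N(|X|-0.9|Y^c|)$. If this is positive, then $|Y^c|\le N/3$. Hence $E\ge N|X|/6$, and (3.1) holds.

Now suppose $|X|\ge N/4$, and let $z=(y+\frac s2)_+$. The degree bound gives $E\ge Nz/4$. It also shows that there are at most $E+N|x|$ non-edges between $X^c$ and $Y$. A row of $X^c$ with degree at most $\frac N2+2s$ has at most $2s+|y|$ more neighbors in $Y^c$ than non-neighbors in $Y$. The symmetric statements hold for columns, so
$$e(X^c,Y^c)\le2E+N(4s+2|x|+2|y|).$$
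We have $s\le2z+2|y|$ and $|x|+|y|\le4z-(x+y)$. Therefore $4s+2|x|+2|y|\le48z-10(x+y)$. The left side of (3.1) is thus at most $0.2E+4.8Nz\le20E$. ∎

The next lemma supplies the classes. Some of them may be much smaller than others.

**Lemma 3.2.** *There is an absolute constant $\tau>0$ such that the following holds. Let $\Omega_v$, $v\in V$, be events of probability at least $\frac14$ in a finite probability space. Let $\varphi(X)$ count the $v\in X$ for which $\Omega_v$ occurs. Then $V$ has a partition into at most 32 classes, where each class $S$ has a subset $S^\circ$ and a symmetric relation $\Gamma$ such that:*

1. *$|S^\circ|\ge|S|/7$, and $|\Gamma(v)\cap S^\circ|\ge|S^\circ|/50$ for every $v\in S$;*
2. *at most $10^{-6}|S^\circ|^2$ ordered pairs in $S^\circ$ lie outside $\Gamma$;*
3. *$\mathbb E[\mathbf 1_{\Omega_u\cap\Omega_v}\varphi(S)]\ge\tau|S|$ whenever $u\in\Gamma(v)$.*

*Proof.* Put $\xi=10^{-7}$, $\beta=\xi/32$, $\theta=\beta\xi/12$ and $\tau=\theta\beta/2$. Call an ordered pair $(u,v)$ *weak* if $\mathbb P(\Omega_u\cap\Omega_v)<\beta$.

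Let $R\neq\emptyset$ be the set of vertices not yet in a class. Let $X$ be the random set of $v\in R$ for which $\Omega_v$ occurs, and let $w$ count the weak pairs in $X$. Then $\mathbb E[|X|^2-w/\xi]\ge|R|^2/32$. Fix an outcome attaining this bound. It has $|X|\ge|R|/6$ and $w\le\xi|X|^2$.

The next class $S$ consists of the $v\in R$ that form non-weak pairs with at least $|X|/40$ vertices of $X$. Then $|X\setminus S|\le2\xi|X|$. Let $S^\circ$ consist of the $u\in X\cap S$ with
$$\mathbb P\big(\Omega_u\text{ and }\varphi(S)<\theta|S|\big)\le\beta/2.$$
These probabilities sum over $u\in S$ to at most $\theta|S|\le6\theta|X|$. Hence $|X\setminus S^\circ|\le3\xi|X|$. Let $\Gamma$ consist of the non-weak pairs in $S$ with an entry in $S^\circ$. Statements 1–3 follow.

Suppose that the process gives $r$ classes, using the sets $X_1,\dots,X_r$, and put $f_i=\varphi(X_i)/|X_i|$. Then $\mathbb Ef_i\ge\frac14$. For $i<j$, the set $X_j$ avoids the $i$-th class, so $\mathbb Ef_if_j\le\frac1{40}+\beta\le\frac1{32}$. Thus $r^2/16\le\mathbb E(\sum_if_i)^2\le r+r^2/32$, and $r\le32$. ∎

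The following lemma is obtained by Spencer's branching process analysis of the random greedy matching [21].

**Lemma 3.3.** *Let $\xi\ll\epsilon,1/j$. Suppose that the edges of a finite graph have weights $p_e\in[0,\xi]$, with sum at most 1 at every vertex. Then there is a random matching $\mathcal M$ such that*
$$\mathbb P(F\subseteq\mathcal M)=(1\pm\epsilon)\prod_{e\in F}p_e$$
*for every matching $F$ with at most $j$ edges.*

*Proof.* Attach infinite trees with weights at most $\xi$, so that the weights at every vertex sum to exactly 1. Let each edge $e$ ring according to an independent Poisson process of rate $p_e$ on $[0,T]$. When an edge rings, add it to $\mathcal M$ if both its ends are unmatched.

To decide whether $v$ is unmatched at time $\sigma$, reveal the rings at $v$ before $\sigma$. For a ring of $vv'$ at time $\sigma'$, ask the same question for $v'$ and $\sigma'$. This exploration is dominated by a branching process of expected size at most $e^T$, so the process is well defined. Each explored vertex has a ring towards any given vertex with probability at most $\xi T$.

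Consequently, as $\xi\to0$ with $T$ and $j$ fixed, the explorations from at most $2j$ distinct vertices reach no vertex twice with probability $1-o(1)$. They can then be coupled with independent copies of the branching process. The error is uniform over the graph, the vertices and the times.

In the branching process, the probability $f(\sigma)$ that the root is unmatched satisfies $f(\sigma)=\exp(-\int_0^\sigma f)$. So $f(\sigma)=1/(1+\sigma)$. Integrating over the times at which the edges of $F$ are added gives
$$\mathbb P(F\subseteq\mathcal M)=\Big(\Big(\int_0^Tf^2\Big)^{|F|}+o(1)\Big)\prod_{e\in F}p_e.$$
Since $\int_0^Tf^2=T/(1+T)$, a large $T$ suffices. Finally, discard the edges of the attached trees. ∎

A typical walk of a chain may fall far short of the expected class counts, with rare walks making up the difference. One more restart prevents this.

**Lemma 3.4.** *There is an absolute constant $c_0>0$ such that the following holds. Given a chain on $U$ and a partition of $U$ into $r\le32$ parts, there is a nonempty set of at most $5^r$ positions with this property. Restart the chain before a uniformly random one of these positions, and define $\mathbf z\in\mathbb R^r$ by $\mathbf z_S=|\{t:y_t\in S\}|-|S|$. Then $\mathbb P(\langle\theta,\mathbf z\rangle\ge-2)\ge c_0$ for every unit vector $\theta$.*

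*Proof.* We can write $\langle\theta,\mathbf z\rangle=\sum_tf(y_t)$, where $f$ has mean zero, is linear in $\theta$, and satisfies $|f|\le2$. In the original chain, put
$$H_t(u)=\mathbb E\Big[\sum_{j\ge t}f(y_j)\,\Big|\,y_t=u\Big],\qquad\Delta(\theta)=\max_t\|H_t\|_2,$$
with norms taken in the uniform probability measure. Then $\Delta$ is a seminorm on $\mathbb R^r$. Its unit sphere has a $\frac12$-net of size at most $5^r$. For each point of the net, take a position attaining the maximum. (If $\Delta$ vanishes identically, take position 1.) For every $\theta$, one of these positions $t^*$ has $\|H_{t^*}\|_2\ge\Delta(\theta)/2$. It suffices to consider the restart before $t^*$.

The bound on the entries gives $\|H_t\|_\infty\le2+\kappa\Delta(\theta)$ for all $t$. The restart leaves $H_t$ unchanged for $t\ge t^*$, and subtracts a conditional expectation of $H_{t^*}(y_{t^*})$ for $t<t^*$.

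Let $Y=\langle\theta,\mathbf z\rangle$ and $\sigma^2=\mathbb EY^2$. Let $d_t$ be the increments of the Doob martingale of $Y$. Each $d_t$ is a function of $y_{t-1}$ and $y_t$, and $d_{t^*}=H_{t^*}(y_{t^*})$. Hence $\sigma\ge\Delta(\theta)/2$, and all $|d_t|$ are $O(\sigma+1)$.

Given $y_1,\dots,y_t$, the law of the rest of the chain is at most $\kappa$ times its unconditional law. So $\mathbb E[\sum_{j\ge t}d_j^2\mid y_1,\dots,y_t]=O(\sigma^2+1)$. Burkholder's inequality [3] now gives
$$\mathbb EY^4=O\Big(\mathbb E\Big(\sum_td_t^2\Big)^2\Big)=O(\sigma^2(\sigma^2+1)).$$
If $\sigma\le1$, then $\mathbb P(Y\ge-2)\ge\frac34$. Otherwise, Hölder's inequality shows that $\mathbb E|Y|/\sigma$ is bounded below by an absolute constant. Since $\frac12\mathbb E|Y|=\mathbb EY_+\le\sigma\,\mathbb P(Y>0)^{1/2}$, so is $\mathbb P(Y>0)$. ∎

We also use two classical results.

**Theorem 3.5** (The $\epsilon$-net theorem, see [17]). *For all $r$ and $c>0$ there is an $m$ such that the following holds for every probability distribution on $\mathbb R^r$. With probability at least $0.99$, a set of $m$ independent samples meets every closed half-space of measure at least $c$.*

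**Theorem 3.6** (Stromquist and Woodall [22]). *Given $d\ge2$ nonatomic probability measures on a circle and $\alpha\in[0,1]$, there is a union of at most $d-1$ arcs to which each of them gives measure $\alpha$.*

## 4. Proof of Theorem 1.3

Choose constants
$$\frac1C\ll\frac1L\ll\frac1h\ll\frac1k\ll\frac1{\ell_3}\ll\epsilon\ll\eta\ll\frac1K\ll\frac1{\ell_2}\ll\frac1{\ell_1}\ll\delta\ll1.$$
The hypothesis forces $n\ge2C$. By deleting arcs, we may assume that each $D_t$ is minimal subject to $\delta^0(D_t)\ge\frac n2+C$. Then every arc $ab$ has $d^+(a)=\lceil\frac n2+C\rceil$ or $d^-(b)=\lceil\frac n2+C\rceil$. Any two in- or out-neighborhoods, in any two of the digraphs, share at least $2C$ vertices.

### Step 1. Set aside a path of bounded length

Choose an odd $t\in[n]$ and $a,b\in V$ uniformly and independently. Apply Lemma 3.2 to the events $\Omega_v=\{v\in Z_t(a,b)\}$, and write $S(v)$ for the class of $v$. There is a $g\in\{L^{2\cdot3^i}:0\le i\le32\}$ such that no class has size in $(g,g^3]$. Call a class *large* if its size exceeds $g^3$.

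For each ordered pair $(S,S')$ of distinct large classes, choose $g$ pairs $(u,v)\in S\times S'$, with all vertices distinct. Call these pairs *switches*.

We build a path $P$ backwards from position $n$, following the pattern. Put $U=V\setminus V(P)$, which changes as $P$ grows, and let $\Lambda_t(a,b,S)=Z_t(a,b)\cap S\cap U$. For $v\in U$, define
$$\omega_t(v)=\frac1{n^2}\sum_{\substack{a,b\in V\\v\in Z_t(a,b)}}\frac1{|\Lambda_t(a,b,S(v))|},\qquad\omega(v)=\frac1n\sum_{t=1}^n\omega_t(v).$$
Note that $\omega(U)\le32$ and $\omega_t(v)\ge\frac1{4n}$.

To *prepend* a vertex, place it two positions before the start of $P$ and fill the gap from the appropriate set $Z_t$. All auxiliary vertices below are chosen to be new and to lie in no switch.

1. Start with a path on one or two vertices, so that $|U|$ is odd.
2. For each switch $(u,v)$, add four positions $a,u,b,z$ at the front. Here $a$ is a common in-neighbor and $b$ a common out-neighbor of $u$ and $v$ in the appropriate digraphs, and $z$ joins $b$ to the old path. Thus $u$ can later be replaced by $v$.
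3. Prepend every remaining vertex of the classes that are not large.
4. While some $v\in U$ has $\omega(v)>1/L$, prepend it.

Suppose that stage 4 runs $q$ times. For fixed $t,a,b,S$, the vertices removed from $\Lambda_t(a,b,S)$ in this stage see distinct sizes of this set. Hence $q/L\le32(1+\ln q)$, so $q<L^{3/2}$. Therefore $|V(P)|=O(g)\ll C$, and all choices above are possible.

From now on $U$ is fixed. Its size $N$ is odd, the positions left to fill are $1,\dots,N$, and $\omega(v)\le1/L$ for all $v\in U$. Define $\nu(v)=\omega(v)$ for $v\in U$, and $\nu(u)=1/g$ if $u$ is the first vertex of a switch. Let $\nu=0$ elsewhere. Then $\nu(V)=O(1)$.

Lemma 3.1 applies to each $D_t[U]$ with $s=C$. Let $M_t$ be the resulting matrix. If $\Lambda=\Lambda_t(a,b,S)$ is nonempty, where $a,b\in U$, let $\gamma_t(a,b,S)$ be the probability distribution on $\Lambda$ proportional to $M_{t-1}(a,v)M_t(v,b)$. Its values lie between $\kappa^{-4}/|\Lambda|$ and $\kappa^4/|\Lambda|$.

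### Step 2. Assign a class to every other position

Put $\tau_1=\tau/(12\kappa^2)$. The following theorem is proved in Section 5.

**Theorem 4.1.** *There exist:*

- *a large class $c(t)$ for each $t\in[N]$;*
- *a set of even positions, called loose, and a set of odd positions between $3$ and $N-2$, called ordinary;*
- *for each even $t\in[N]$, a probability distribution $p_t$ on $U$, a vertex $y_t$ in its support, and an integer $k_t\ge k$ with $\max_vp_t(v)\le\kappa^4/k_t$;*

*such that* (A1)–(A5) *below hold.*

**(A1)** *At most $h$ positions are loose, or are odd and not ordinary. For every large class $S$, the number of $t$ with $c(t)=S$ is $|S\cap U|\pm h$. If $t$ is loose, then $k_t=N$. For every other even $t$, the support of $p_t$ lies in $c(t)$. If $t$ is ordinary, then $t\pm1$ are not loose, and $\Lambda_t^{ab}:=\Lambda_t(a,b,c(t))$ is nonempty whenever $p_{t-1}(a)p_{t+1}(b)>0$.*

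*For ordinary $t$, write $\gamma_t^{ab}=\gamma_t(a,b,c(t))$. Let $\mathbb E_t$ and $\mathbb P_t$ refer to independent $a\sim p_{t-1}$ and $b\sim p_{t+1}$. Let $\bar p_t$ be $p_t$ plus a unit mass at $y_t$. Put*
$$w_t=\frac1{k_t}\quad(t\text{ even}),\qquad w_t=\sum_{a,b}\frac{\bar p_{t-1}(a)\bar p_{t+1}(b)}{|\Lambda_t^{ab}|}\quad(t\text{ ordinary}),$$
*and $w_t=0$ otherwise. For $u,v$ in a large class $S$, put*
$$J(u,v)=\frac1{|S|}\sum_{t\text{ ordinary},\ c(t)=S}\mathbb P_t\big(u,v\in Z_t(a,b)\big).$$

**(A2)** $\sum_tw_t=O(1)$.

**(A3)** *There is a set $Q_0$ with $\nu(Q_0)\le\eta$ such that every $v\notin Q_0$ in a large class $S$ satisfies*
$$\sum_{t\text{ even, not loose}}p_t(v)\le\tfrac12+\delta,\qquad\sum_{t\text{ ordinary}}\mathbb E_t\big[\gamma_t^{ab}(v)\mathbf 1_{|\Lambda_t^{ab}|\ge k}\big]\le\tfrac12+\delta,$$
*and has $J(u,v)\ge3\tau_1$ for all but at most $\eta|S|$ vertices $u\in\Gamma(v)$.*

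**(A4)** *The set $Q_0$ also satisfies*
$$\sum_{t\text{ even, not loose}}(w_{t-1}+w_t+w_{t+1})\,p_t(Q_0)\le\eta,\qquad\sum_{t\text{ ordinary}}\mathbb E_t\Big[\frac{\gamma_t^{ab}(Q_0)}{|\Lambda_t^{ab}|}\Big]\le\eta.$$

**(A5)** *There is a set of ordinary positions, called stations, at pairwise distance at least $1000$, whose neighboring vertices $y_{t\pm1}$ are all distinct. For $v\in U$, let $A_v$ count the stations $t$ with $v\in\Lambda_t(y_{t-1},y_{t+1},c(t))$. Then*
$$A_v\ge\tfrac12\sqrt L\ \text{ for all }v\in U,\qquad\sum_{v\in U}\Big(\frac1{A_v}-K\omega(v)\Big)_+\le\delta^3.$$

### Step 3. Fill the even positions

Independently place each vertex of $U$ in one of three disjoint sets $W_1,W_2,W_3$, with probability $\delta$ for each, or in none of them. Let $W=W_1\cup W_2\cup W_3$. A station $t$ and its two neighbors are *frozen* if $y_{t-1},y_{t+1}\in W_3$. With probability at least $0.99$, the following hold.

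**(B1)** Every even $t$ has $p_t(W_1)\ge\delta/2$ and $p_t(W)\le4\delta$.

**(B2)** For every $v\in U$, at least $\delta^2A_v/2$ of the stations counted by $A_v$ are frozen.

**(B3)** For every ordered pair of distinct large classes, at least $\delta g/2$ of its switches $(u,v)$ have $v\in W_2$. Also, $|W\cap S^\circ|\le4\delta|S^\circ|$ for every large $S$.

Indeed, by Chernoff's inequality, (B1) fails at $t$ with probability at most $k_t^{-2}$, and (B2) fails at $v$ with probability at most $A_v^{-2}$. These bounds have small sums by (A2) and (A5). For (B3), at most $L^{3/2}$ switches have $v\notin U$, and Chernoff's inequality applies again.

If (B1)–(B3) fail, we stop. Otherwise we choose distinct vertices $x_t$ for the even positions in three ways.

*Frozen positions.* Put $x_t=y_t$.

*Matched positions.* Call an even $t$ *active* if it is neither loose nor frozen and $p_t(Q_0)\le\delta$. Let $\tilde p_t$ be $p_t$ conditioned to avoid $Q_0\cup W$, so $\tilde p_t\le(1+6\delta)p_t$. By (A3), every vertex receives total weight at most $\frac12+5\delta$ from the $\tilde p_t$. Let $j=\lceil1/\eta\rceil$. Apply Lemma 3.3, with parameters $\epsilon$ and $2j+2$, to get a random matching $\mathcal M$ between active positions and vertices. A matched position receives its partner.

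*Residual positions.* These are the remaining even positions. By (A2) and (A4), the sum of $1/k_t$ over them has expectation at most $h/N+\eta/\delta+O(\epsilon)$. We stop if this sum exceeds $\delta/(4\kappa^4)$, which has probability at most $0.01$. Otherwise, process them in nondecreasing order of $k_t$, choosing $x_t$ from $p_t$ conditioned on the unused part of $W_1$. The earlier choices have $p_t$-mass at most $\delta/4$. So the conditional law of $x_t$ is at most $(4/\delta)p_t$.

Variables that depend on the final choices are set to zero on runs that stop. Let $x_0$ and $x_{N+1}$ be the two ends of $P$, and let $\bar p_0$ and $\bar p_{N+1}$ be the unit masses at them. For every odd $t\in[N]$,
$$\mathbb P(x_{t-1}=a,\ x_{t+1}=b\mid W_1,W_2,W_3)=O(\delta^{-2})\,\bar p_{t-1}(a)\bar p_{t+1}(b).\tag{4.1}$$

**Claim 4.2.** *Fix $W_1,W_2,W_3$. Let $f_1,f_2,\dots$ take values in $[0,\kappa^4/k]$. Suppose that each depends on the partners of at most two even positions and vanishes unless these are matched, and that each position affects at most three of them. Let $\mu\le3$ be an upper bound for $\sum_i\mathbb Ef_i$ when the active positions choose independently from the $\tilde p_t$. Then, conditioned on any at most two edges belonging to $\mathcal M$, we have $\mathbb P(\sum_if_i>\mu+\delta)\le\eta^2$.*

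*Proof.* Expand $(\sum_if_i)^j$, and go through the factors of each product in order. There are at most $6j+6$ choices for a factor that shares a position with an earlier factor or with the conditioning. Bound such a factor by $\kappa^4/k$, and apply Lemma 3.3 to the others. The conditional $j$-th moment is at most $2(\mu+\delta/2)^j$. Now apply Markov's inequality. ∎

For ordinary $t$, write $\Lambda_t$ and $\gamma_t$ for $\Lambda_t^{ab}$ and $\gamma_t^{ab}$ at $a=x_{t-1}$, $b=x_{t+1}$. An odd position is *open* if it is ordinary and $|\Lambda_t|\ge k$. Otherwise it is a *hole*. An open position $t$ *accepts* $v$ if $v\in c(t)\cap Z_t(x_{t-1},x_{t+1})$. Let $R_0$ be the set of unused vertices of $U$, so $W_2\subseteq R_0$.

**Claim 4.3.** *There is an outcome that does not stop, a set $Q$ with $\nu(Q)=O(\eta)$, and a set of open positions called rich, such that the following hold.*

**(C1)** *$\sum_{t\text{ ordinary}}1/|\Lambda_t|=O(\delta^{-2})$, and there are at most $2h$ holes.*

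**(C2)** *Every open $t$ has $|\Lambda_t\cap W_2|\ge\delta|\Lambda_t|/2$. Every hole $t$ has $|Z_t(x_{t-1},x_{t+1})\cap W_2|\ge\delta C/2$.*

**(C3)** *The sum of $1/|\Lambda_t|$ over open positions that are not rich is $O(\delta^2)$. Every rich $t$ has $\gamma_t(R_0\setminus Q)\ge\frac12-11\delta$.*

**(C4)** *Let $v\notin Q$ lie in a large class $S$. Then $\sum_{t\text{ rich}}\gamma_t(v)\le\frac12+10\delta$ and $|\Gamma(v)\cap S^\circ\cap R_0|\ge|S^\circ|/150$. For all but at most $2\eta|S|$ vertices $u\in\Gamma(v)$, at least $\tau_1|S|$ rich positions accept both $u$ and $v$.*

*Proof.* We use Markov's inequality a few times, each time with failure probability at most $0.01$.

The first bound in (C1) follows from (4.1) and (A2). It shows that there are at most $h+O(k/\delta^2)\le2h$ holes.

The right side of (4.1) does not depend on the sets $W_i$. Fix $t,a,b$ with $\lambda=|\Lambda_t^{ab}|\ge k$. With probability at least $1-\lambda^{-2}$ we have $|\Lambda_t^{ab}\cap W_2|\ge\delta\lambda/2$ and $\gamma_t^{ab}(W)\le4\delta$. So the expected number of open positions violating either inequality is $O(\delta^{-2}/k)$. Similarly, since $|Z_t(a,b)\cap U|\ge C$, the expected number of holes violating (C2) is $O(\delta^{-2}(k+h))e^{-\delta C/8}$. We may therefore assume that (C2) holds and that $\gamma_t(W)\le4\delta$ for every open $t$.

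Call an ordinary position *plain* if both its neighbors are matched. For a large class $S$, let $n_S|S|$ be the number of ordinary $t$ with $c(t)=S$, so $n_S\le2$. Let $Q_1$ consist of the vertices $v\notin Q_0$, in a large class $S$, for which one of the following happens.

- The sum of $\gamma_t(v)$ over plain open $t$ exceeds $\frac12+10\delta$.
- The matching $\mathcal M$ covers more than $60\%$ of $\Gamma(v)\cap S^\circ$.
- For more than $\eta|S|$ vertices $u\in\Gamma(v)$, the number of plain $t$ with $c(t)=S$ and $\{u,v\}\not\subseteq Z_t(x_{t-1},x_{t+1})$ exceeds $\big((1+13\delta)(n_S-J(u,v))+\delta\big)|S|$.

By (A3) and Claim 4.2, we have $\mathbb P(v\in Q_1)\le2\eta$, even when conditioned on two edges of $\mathcal M$. Put $Q=Q_0\cup Q_1$. We may assume $\nu(Q)=O(\eta)$.

Call an open position $t$ *rich* if it is plain, $\gamma_t(Q)\le\delta$, and the vertices covered by $\mathcal M$ have $\gamma_t$-mass at most $\frac12+6\delta$. Every used vertex is covered by $\mathcal M$ or lies in $W$. This gives the second part of (C3).

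Condition on $t-1$ and $t+1$ being matched to $a$ and $b$, where $|\Lambda_t^{ab}|\ge k$. By Claim 4.2, the position $t$ fails to be rich with probability at most $(\gamma_t^{ab}(Q_0)+2\eta)/\delta+\eta^2$. By (A2) and (A4), plain open positions that are not rich contribute $O(\eta/\delta)$ to the expected sum of $1/|\Lambda_t|$.

Now consider ordinary positions that are not plain. Those with a frozen neighbor and no residual neighbor contribute $O(\delta^2)$, since an even position is frozen with probability at most $\delta^2$. For active $t\pm1$, Lemma 3.3 shows that $t-1$ is unmatched with probability at most $\epsilon$. It also shows that $t-1$ is unmatched while $t+1$ is matched to $b$ with probability at most $3\epsilon\tilde p_{t+1}(b)$. The same holds with the two sides exchanged. Hence the outcomes in which an ordinary $t$ has a residual neighbor contribute
$$O(\delta^{-2})\,w_t\big(\epsilon+\mathbf 1_{p_{t-1}(Q_0)>\delta}+\mathbf 1_{p_{t+1}(Q_0)>\delta}\big).$$
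By (A2) and (A4), these terms sum to $O(\delta^{-2}(\epsilon+\eta/\delta))$. This proves (C3).

The first two parts of (C4) follow from the definition of $Q_1$, Lemma 3.2, (B3) and $|S\setminus U|=O(g)$. For the last part, note that $|\Lambda_t|\le|S|$ when $c(t)=S$. So by (C1) and (C3), only $O(\delta^2)|S|$ ordinary positions of class $S$ are not rich. For all but $2\eta|S|$ vertices $u\in\Gamma(v)$, the number of rich positions accepting $u$ and $v$ is therefore at least $(J(u,v)-O(\delta))|S|\ge\tau_1|S|$. ∎

### Step 4. Repair the faults

Fix an outcome as in Claim 4.3. Let $F$ be the union of the sets $\Lambda_t$ with $t$ open and $|\Lambda_t|\le h^2/\delta^2$. By (C1), we have $|F|\le h^5$. Using (C2), fill the holes with distinct vertices $x_t\in Z_t(x_{t-1},x_{t+1})\cap W_2\setminus F$.

For a large class $S$, let $I_S$ be the set of open positions of class $S$. By (A1) and (C1), the number of unused vertices in $S$ differs from $|I_S|$ by at most $4h$. These differences sum to zero.

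To *apply* a switch $(u,v)$ with $v$ unused is to replace $u$ by $v$ on $P$. Then $u$ becomes unused. For each ordered pair of large classes, at least
$$\delta g/2-|F|-2h-O(\eta)g\ge h^2$$
switches have $u\notin Q$ and an unused $v\in W_2\setminus F$. Here we used (B3) and $\nu(Q)=O(\eta)$. Applying at most $64h$ such switches makes all the differences zero.

Let $R$ be the resulting set of unused vertices. Then $|R\cap S|=|I_S|$ for every large $S$, and $R\setminus U$ is disjoint from $Q$. We have removed at most $h^2$ vertices from $R_0$, none of them in $F$. So each open $\Lambda_t$ has lost at most a $\delta^2$ fraction of its vertices. Hence
$$|\Lambda_t\cap R|\ge\tfrac\delta4|\Lambda_t|\quad(t\text{ open}),\qquad\gamma_t(R\setminus Q)\ge\tfrac12-12\delta\quad(t\text{ rich}).\tag{4.2}$$

### Step 5. Fill the odd positions

It remains to match each $I_S$ to $R\cap S$ so that every position accepts its vertex. Indeed, every arc of the cycle outside $P$ has an end at an odd position of $[N]$. That position is either a hole, which has been filled correctly, or open.

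Suppose that Hall's condition fails for some $T\subseteq I_S$. Let $Y$ be the set of vertices of $R\cap S$ accepted by some position of $T$, so $|Y|<|T|$. Put $X=(R\cap S)\setminus Y$. Both $Y$ and $X$ are nonempty.

**Case 1.** $X\subseteq Q$.

Here $X\subseteq U$. By (B2), (C1) and (A5), each $v\in X$ is accepted by at least $\delta^2A_v/2-2h\ge\delta^2A_v/4$ open positions. Moreover,
$$\sum_{v\in X}\frac4{\delta^2A_v}\le\frac4{\delta^2}\big(\delta^3+K\nu(Q)\big)\le1.$$
So some $v\in X$ is accepted by at least $|X|$ positions. None of them lies in $T$. Thus $|T|\le|I_S|-|X|=|Y|$, a contradiction.

**Case 2.** $X\not\subseteq Q$.

Call $u$ and $v$ *linked* if $u\in\Gamma(v)$ and at least $\tau_1|S|$ rich positions accept both. By (C4), every vertex of $S\setminus Q$ is linked to at least $|S^\circ|/200$ vertices of $S^\circ\cap R$. Let $Y'$ consist of the vertices of $Y$ that lie in $Q$ or are linked to a vertex of $X$. We claim that
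$$|Y'|\ge|Y|/3500.\tag{4.3}$$

If $|Y\cap S^\circ|<|S^\circ|/400$, then $Y'=Y$. If $|X\cap S^\circ|<|S^\circ|/400$, then any vertex of $X\setminus Q$ is linked to at least $|S^\circ|/400$ vertices of $Y$.

Otherwise, each $u\in(Y\cap S^\circ)\setminus Y'$ has at least $|S^\circ|/400-2\eta|S|\ge|S^\circ|/500$ vertices of $X\cap S^\circ$ outside $\Gamma(u)$. By Lemma 3.2, there are at most $|S^\circ|/2000$ such $u$, so $|Y'|\ge|S^\circ|/500$. Since $|S^\circ|\ge|S|/7$, this proves (4.3).

Let $T'$ be the set of rich positions in $T$. Suppose that $u\in Y'\cap U$ lies outside $Q$. Then at least $\tau_1|S|$ rich positions outside $T$ accept $u$, and each has $\gamma_t(u)\ge\kappa^{-4}/|S|$. Vertices outside $U$ receive no weight at all. By (4.2) and (C4),
$$(\tfrac12-12\delta)|T'|\le\sum_{u\in Y\setminus Q}\ \sum_{t\in T'}\gamma_t(u)\le(\tfrac12+10\delta)|Y|-\tau_1\kappa^{-4}|Y'|.$$

Let $\lambda$ be the largest value of $|\Lambda_t|$ for $t\in T$. Then $|T\setminus T'|=O(\delta^2\lambda)$ by (C3), and $|Y|\ge\delta\lambda/4$ by (4.2). Therefore
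$$|T|\le\Big(1+O(\delta)-\frac{\tau_1\kappa^{-4}}{1750}\Big)|Y|<|Y|,$$
a contradiction.

This completes the proof of Theorem 1.3. ∎

## 5. Proof of Theorem 4.1

Divide $[N]$ into $\ell_1$ *intervals*, each interval into $\ell_2$ *blocks*, and each block into $\ell_3$ *pieces*. All of these consist of consecutive positions, and each division is as equal as possible. A *site* is a position $t\equiv1\pmod{1000}$ such that $t-2,\dots,t+2$ lie in one block.

A *thread* is a random sequence $y_1,\dots,y_N$ generated as follows. Start from the chain with transition matrices $M_t$, and restart it:

- before the first position of every piece;
- in each block, before $t-2$, where $t$ is an independent uniformly random site of that block;
- finally, at the random position that Lemma 3.4 gives for the resulting chain and the parts $S\cap U$.

We call the last of these the *extra restart*. Let $m$ be the absolute constant given by Theorem 3.5 for $c_0$ and all $r\le32$. Take $m$ independent threads.

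When defining $\Lambda_t$ and $\gamma_t$ within a thread, we treat a restarted step as the complete digraph with loops, with the uniform matrix. The sets $Z_t$ always refer to the original digraphs. Put $c(t)=S(y_t)$. For even $t$, put
$$p_t=\gamma_t(y_{t-1},y_{t+1},c(t)),\qquad k_t=|\Lambda_t(y_{t-1},y_{t+1},c(t))|.$$
Define $\mathbb E_t$, $\mathbb P_t$ and $w_t$ as in Theorem 4.1, now for all even $t$ and all odd $t$ between $3$ and $N-2$.

Condition on the positions of all restarts. Then
$$\frac{|\Lambda_t(a,b,S)|}{\kappa^2N^3}\le\mathbb P(y_{t-1}=a,\ y_t\in S,\ y_{t+1}=b)\le\frac{\kappa^2|\Lambda_t(a,b,S)|}{N^3}.\tag{5.1}$$
Given the vertices at odd positions and the classes at even positions, the vertices at even positions are independent with laws $p_t$. So resampling any of them from $p_t$ preserves the law of the thread. Together with (5.1), this gives
$$\mathbb Ew_t=O(1/N).\tag{5.2}$$

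For $v$ in a large class $S$ and $u\in\Gamma(v)$, consider the *local statistics*
$$p_t(v)\mathbf 1_{k_t\ge k}\quad(t\text{ even}),\qquad\mathbb E_t\big[\gamma_t^{ab}(v)\mathbf 1_{|\Lambda_t^{ab}|\ge k}\big]\quad(t\text{ odd}),$$
$$\frac{\mathbf 1_{c(t)=S}}{|S|}\,\mathbb P_t\big(u,v\in Z_t(a,b)\big)\quad(t\text{ odd}).$$
Each is a function of $y_{t-2},\dots,y_{t+2}$ with values in $[0,\kappa^4/k]$. By the resampling property, each has expectation at most $1/N$.

By (5.1), the third statistic has expectation at least
$$\mu_t(u,v)=\frac1{\kappa^2N^3|S|}\sum_{\substack{a,b\in U\\u,v\in Z_t(a,b)}}|Z_t(a,b)\cap S\cap U|,$$
whatever the restarts are. Since $n-N=O(g)$ and $|S|>g^3$, Lemma 3.2 gives
$$\sum_{t\text{ odd},\ 3\le t\le N-2}\mu_t(u,v)\ge\frac\tau{3\kappa^2}=4\tau_1.\tag{5.3}$$

**Claim 5.1.** *Fix one local statistic, and sum it over an interval in one thread. With probability at least $1-\eta^4$, the sum is within $\delta/(4\ell_1)$ of its expectation given the restarts. This remains true after conditioning on the vertices at any seven consecutive positions of any thread.*

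*Proof.* Write $\psi_t$ for the statistic. Conditioning on one stretch of a chain multiplies the law of a disjoint stretch by at most $\kappa$. This holds in both directions, because the matrices are doubly stochastic.

The terms within distance $N/\ell_3+5$ of the center of the conditioned positions therefore have total expectation $O(1/\ell_3+1/k)$, with or without the conditioning. All other terms are independent of the conditioning, since a restart lies in between.

For these other terms, $\mathbb E\psi_t\psi_{t'}=O(1/(kN))$ if $|t-t'|\le4$, and $\mathbb E\psi_t\psi_{t'}\le\kappa/N^2$ otherwise. Terms more than $N/\ell_3+4$ apart are independent. So the variance of their sum is $O(1/k+1/\ell_3)$. The inequalities of Markov and Chebyshev finish the proof. ∎

Put $v$ in $Q_0$ if the conclusion of Claim 5.1 fails, in some thread and interval, for one of its first two statistics. Also put $v$ in $Q_0$ if it fails for the third statistic for more than $\eta|S(v)|$ vertices $u\in\Gamma(v)$. Then $\mathbb P(v\in Q_0)\le\eta^2$, even under the conditioning allowed in Claim 5.1.

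Apart from $Q_0$, each summand in (A4) depends on at most seven consecutive positions of one thread. By (5.2) and Markov's inequality, the following holds with probability at least $0.9$.

**(D1)** We have $\nu(Q_0)\le\eta$. Summed over all threads and all positions of the appropriate parity, the $w_t$ total $O(1)$, and each of the two sums in (A4) is at most $\eta$.

We next find the stations. Here we need a statement about every vertex, and this is the purpose of the random restart in each block.

**Claim 5.2.** *Fix a thread and an interval $I$, and omit the extra restart. Keep a site $t\in I$ if $y_{t-1}$ and $y_{t+1}$ differ from each other and from $y_{t'\pm1}$ for all earlier sites $t'\in I$. Let $A'_v$ count the kept sites with $c(t)=S(v)$ and $v\in Z_t(y_{t-1},y_{t+1})$. With probability at least $1-1/(100m\ell_1)$,*
$$A'_v\ge\sqrt L\ \text{ for all }v\in U,\qquad\sum_{v\in U}\Big(\frac1{A'_v}-\frac K2\omega(v)\Big)_+\le\frac{\delta^3}2.$$

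*Proof.* In this proof, all neighborhoods are taken inside $U$ in the original digraphs, and $K_0,K_1,K_2,K_3$ depend only on $\ell_1$ and $\ell_2$.

Say that $u$ *sees* $v$ at a site $t$ if at least $N/20$ out-neighbors of $u$ in $D_{t-2}$ are in-neighbors of $v$ in $D_{t-1}$. Condition on the restarts and on $y_1,\dots,y_{t-2}$, and suppose that $y_{t-2}$ sees $v$. At least $N^2/40$ pairs $(a,b)$ in $U$ then have $y_{t-2}a\in A(D_{t-2})$ and $v\in Z_t(a,b)$.

At most $N^2/200$ of these pairs would prevent $t$ from being kept. At most $n^2/1000$ have $|Z_t(a,b)\cap S(v)\cap U|<1/(1000\,\omega_t(v))$. So at least $N^2/100$ pairs remain, and the site $t$ is counted by $A'_v$ with conditional probability at least
$$\pi_t(v)=\frac{10^{-5}\kappa^{-3}}{N\omega_t(v)}.$$

Let $Y_v$ be the sum of $\pi_t(v)$ over the sites $t\in I$ at which $y_{t-2}$ sees $v$. We have $1-e^{-\lambda}\ge\lambda/4$ for $0\le\lambda\le2$. Multiplying the conditional estimates over the sites gives
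$$\mathbb E\exp\Big(-\frac{2A'_v}x+\frac{Y_v}{2x}\Big)\le1\qquad(x\ge1).\tag{5.4}$$

Now consider one block. Generate two independent copies $y',y''$ of the chain on it, without the random restart, and then choose the random site $t^*$. The thread follows $y'$ before position $t^*-2$, and follows $y''$ from there on.

Call a site $t$ *wide* if the out-neighborhoods of $y'_{t-2}$ and $y''_{t-2}$ in $D_{t-2}$ together contain at least $0.6N$ vertices. Their union has expected size at least $0.75N$, so $t$ is wide with probability at least $\frac38$. At a wide site, every $v\in U$ is seen by $y'_{t-2}$ or by $y''_{t-2}$.

Call the block *good* if $t^*$ is wide. Let $\mathcal E$ be the event that at least 12 blocks of $I$ are good. The blocks are independent, so $\mathbb P(\mathcal E)\ge1-1/(200m\ell_1)$. Note that $\mathcal E$ does not depend on $v$.

Fix $y'$, $y''$, $v$ and $x\ge1$. Let $t_1<\dots<t_q$ be the wide sites whose choice as $t^*$ makes this block contribute at most $x$ to $Y_v$. For $i<q$, the term $\pi_{t_i}(v)$ is counted when $t^*=t_q$ or when $t^*=t_1$, according as $y'$ or $y''$ sees $v$ there. So $\sum_{i<q}\pi_{t_i}(v)\le2x$. By the Cauchy–Schwarz inequality,
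$$(q-1)_+^2\le2x\sum_{i<q}\frac1{\pi_{t_i}(v)}=O\big(xN^2\omega(v)\big).$$
The block has at least $N/(2000\ell_1\ell_2)$ sites, and $\omega(v)\ge\frac1{4n}$. Hence, with probability at most $K_0\sqrt{x\omega(v)}$, the block is good and contributes at most $x$.

Using 12 blocks, we get $\mathbb P(\mathcal E,\ Y_v\le x)\le K_1(x\omega(v))^6$ for all $x\ge1$. It follows that $\mathbb E[\mathbf 1_{\mathcal E}\,e^{-Y_v/(2x)}]\le K_2(x\omega(v))^6$. By (5.4) and the Cauchy–Schwarz inequality,
$$\mathbb P(\mathcal E,\ A'_v\le x)\le e\,\mathbb E\big[\mathbf 1_{\mathcal E}\,e^{-A'_v/x}\big]\le K_3(x\omega(v))^3\qquad(x\ge1).\tag{5.5}$$

Recall that $\omega(v)\le1/L$ and $\omega(U)\le32$. Taking $x=\sqrt L$ in (5.5) shows that, on $\mathcal E$, the first conclusion fails with probability at most $32K_3/\sqrt L$. Summing (5.5) over the powers of two $x\le4/(K\omega(v))$ gives
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_{v\in U}\frac{\mathbf 1\{1\le A'_v\le2/(K\omega(v))\}}{A'_v}\Big]=O(K_3/K^2).$$
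Markov's inequality now gives the second conclusion. ∎

We can introduce the extra restart by resampling the rest of the piece that contains it. This changes only one interval. So, with probability at least $0.99$:

**(D2)** In each thread, the conclusion of Claim 5.2 holds in every interval that does not contain the extra restart.

Let $\mathbf z^1,\dots,\mathbf z^m$ be the vectors of Lemma 3.4 for the $m$ threads. By that lemma and Theorem 3.5, with probability at least $0.99$ every half-space $\{\mathbf z:\langle\theta,\mathbf z\rangle\ge-2\}$ with $\|\theta\|=1$ contains one of them. By the separation theorem, this means:

**(D3)** Some convex combination of $\mathbf z^1,\dots,\mathbf z^m$ has norm at most 2.

Fix threads satisfying (D1)–(D3). We now splice them.

Given two class sequences on $[N]$ and $\alpha\in[0,1]$, regard the positions as unit arcs of a circle. Apply Theorem 3.6 to the at most 64 measures given by the occurrences of one class in one sequence. Use the first sequence on the resulting arcs and the second elsewhere, rounding the cuts to whole positions. This makes $O(1)$ cuts. The new class counts are within $O(1)$ of the combination of the old ones with weights $\alpha$ and $1-\alpha$.

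Repeating this $m-1$ times realizes the convex combination in (D3). We obtain a map $i:[N]\to[m]$ that changes value $O(1)$ times. Take $c(t)$, $y_t$, $p_t$ and $k_t$ from thread $i(t)$. Then every large class $S$ occurs $|S\cap U|+O(1)$ times.

Call an even $t$ *loose* if $k_t<k$. For such $t$, redefine $p_t$ to be uniform on $U$, and put $k_t=N$. Call an odd $t$ between $3$ and $N-2$ *ordinary* if:

- $i(t-1)=i(t)=i(t+1)$;
- neither neighbor of $t$ is loose;
- neither step at $t$ is restarted in thread $i(t)$.

We check the five properties.

*Properties* (A1), (A2) *and* (A4). By (D1), there are $O(k)$ loose positions. Each thread has $O(\ell_1\ell_2\ell_3)$ restarts. This gives the bound $h$ in (A1). For ordinary $t$, the set $\Lambda_t^{ab}$ contains the vertex of thread $i(t)$ at position $t$, so it is nonempty. Properties (A2) and (A4) follow from (D1).

*Property* (A3). Let $v\notin Q_0$. In each thread and interval, each of the first two statistics of $v$ sums to at most $(\frac12+\frac\delta2)/\ell_1$. All but $O(1)$ intervals use a single thread, and the others use at most $m$. So both sums in (A3) are at most $\frac12+\delta$.

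For all but $\eta|S|$ vertices $u\in\Gamma(v)$, the third statistic is close to its expectation in every thread and interval. Discard the intervals containing a cut and the odd positions that are not ordinary. By (5.3),
$$J(u,v)\ge4\tau_1-\frac\delta4-O\Big(\frac1{\ell_1}\Big)-\frac h{|S|}\ge3\tau_1.$$

*Property* (A5). Choose an interval on which $i$ is constant and which does not contain the extra restart of that thread. Let the stations be its kept sites that are ordinary. Then $A_v\ge A'_v-h\ge A'_v/2$, so (A5) follows from (D2).

This completes the proof of Theorem 4.1. ∎

## 6. Concluding remarks

We have shown that prescribing the color and direction of every edge of a Hamilton cycle raises Dirac's threshold by at most a constant. Our method cannot reach the exact value, since it spends part of the degree surplus on every restart. Conjecture 1.2 therefore remains open. It would also be interesting to settle its directed form, which would contain the antidirected threshold of [12].

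**Question 6.1.** For large $n$, does Theorem 1.3 hold with $C=1$?

For spanning trees of bounded degree, a constant surplus is not enough even with one color. Csaba, Levitt, Nagy-György and Szemerédi [9] showed that the correct surplus has order $\log n$. Our repairs use the fact that every vertex of a cycle has only two neighbors, so they do not extend to trees.

**Question 6.2.** For fixed $\Delta$, does $\delta(\mathcal G)\ge\frac n2+C_\Delta\log n$ force every spanning tree of maximum degree at most $\Delta$ in every color pattern, for some constant $C_\Delta$?
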